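\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\HH}{\mathcal{H}}

\title[Spherical fibrations over spheres in all dimensions]{Parametrized topological complexity of spherical fibrations over spheres in all dimensions}
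\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions, in terms of Hopf invariants, for each value of the parametrized topological complexity of a spherical fibration over a simply-connected sphere. There is no restriction on the dimensions, and the fibration need not be linear. The values are $1,2$ for odd-dimensional fibers and $2,3,4$ for even-dimensional fibers. This replaces a metastable existence theorem of Minowa by a classification.
\end{abstract}

\maketitle

\section{Introduction}

A motion planner assigns a path to each pair of states of a system, and Farber's topological complexity \cite{F} counts the continuous rules that such a planner needs. If the system depends on external conditions, its states form a fibration $X\to B$ over the space of conditions, and paths must stay in one fiber. The resulting invariant $\TC[X\to B]$ is the \emph{parametrized topological complexity} of Cohen, Farber and Weinberger \cite{CFW}.

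For the sphere bundle of a vector bundle of rank $n+1$, Farber and Weinberger \cite{FW} bounded this invariant by means of vertical vector fields and characteristic classes. Crabb \cite{Cr} showed that a stable cohomotopy Euler class decides whether it is at most $k$, provided that $\dim B<(2k-1)n-2$. Minowa \cite{Mi} considered arbitrary homotopy fibrations
\begin{equation}\label{fib}
S^n\to X\to S^{m+1}.
\end{equation}
Let $\chi(X)\in\pi_m(S^n)$ be the attaching map of the $(m+1)$-cell of $X$. The main theorem of \cite{Mi} concerns odd $n$ with $n\le m\le 2n-3$. It says that if $[\beta,1_{S^n}]=0$, $\Sigma(\eta\circ\beta)=0$ and some $\alpha\in\pi_{m+n}(S^n)$ has nonzero crude Hopf invariant, then some fibration with $\chi(X)=\beta$ has complexity $2$. It does not say which one, and the range $m>2n-3$ is left open in \cite[Problem 8.5]{Mi}. This leads to:

\begin{question}
What is $\TC[X\to S^{m+1}]$ for a given fibration \eqref{fib}?
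\end{question}

The purpose of this paper is to answer this question. We assume $m,n\ge2$, as the cases $m=1$ and $n=1$ are elementary (Remark \ref{low}). Let $G$ be the monoid of degree one self-maps of $S^n$, let $G'\subset G$ consist of the based maps, and let $G''\subset G'$ consist of the suspensions of based self-maps of $S^{n-1}$. Once the fiber is oriented, \eqref{fib} is classified by an element $\xi\in\pi_m(G)$. The other orientation gives its conjugate $\bar\xi$ by a reflection. We write $\beta=\chi(X)$, and $\mathcal{J}(\xi)\in\pi_m^S$ for the stable class of the Hopf construction on $\xi$. For $\alpha\in\pi_{m+n}(S^n)=\pi_m(G')$, let $X(\alpha)$ be the fibration classified by $\xi+\alpha$. The fibrations with a section are those classified by such elements $\alpha$. Let $H_j$ be the $j$-th James--Hopf invariant and $H=H_2$.

We first take $n=2l-1$ odd. For $j\ge2$, let $h_j(\xi)$ be the image of $\xi$ under
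\begin{multline}\label{hj}
\pi_m(G)\to\pi_m(G,U(l))\cong\pi_m(G',U(l-1))\to\pi_m(G',G'')\\
\cong\pi_{m+n-1}(\Omega S^n,S^{n-1})\xrightarrow{H_j}\pi_{m+n}(S^{j(n-1)+1}).
\end{multline}
We will show that the James--Hopf map $\Omega S^n\to\Omega S^{2n-1}$ extends over the free loop space. If $h_2(\xi)=0$, this gives one more Hopf invariant
$\theta(\xi)\in\pi_{m+2n}(S^{2n-1})_{(2)}$; see Definition \ref{theta}.

\begin{theorem}\label{odd}
Let $n$ be odd. Then $\TC[X\to S^{m+1}]=1$ if, for at least one of the two orientations,
\[
h_j(\xi)=0\quad\text{for all }j\ge2\qquad\text{and}\qquad\theta(\xi)=0.
\]
Otherwise $\TC[X\to S^{m+1}]=2$.
\end{theorem}

In the following two situations we evaluate $\theta$ in closed form.

\begin{theorem}\label{explicit}
Let $n$ be odd.
\begin{enumerate}
\item Suppose that $X$ has a section and is classified by $\alpha\in\pi_{m+n}(S^n)$. Then $\TC[X\to S^{m+1}]=1$ if and only if $\alpha$ is a co-H-map and $\Sigma^{n-1}\alpha\circ\eta=0$.
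\item Suppose that $m\le2n-4$. Then $\TC[X\to S^{m+1}]=1$ if and only if $\eta\mathcal{J}(\xi)=0$ and $h_2(\xi)\in\{0,\eta\circ\Sigma^n\beta\}$.
\end{enumerate}
\end{theorem}

Minowa's theorem is a special case of the next statement, in which $m$ is arbitrary.

\begin{corollary}\label{existence}
Let $n$ be odd and let $\alpha\in\pi_{m+n}(S^n)$ satisfy $H(\alpha)\ne\eta\circ\Sigma^n\beta$. Suppose that $\alpha$ is not a co-H-map or that $\Sigma^{n-1}\alpha\circ\eta\ne0$. Then, for every fibration $X$ with $\chi(X)=\beta$, at least one of $X$ and $X(\alpha)$ has parametrized topological complexity $2$.
\end{corollary}

We next take $n$ even, where \cite[Theorem 1.4 (1)]{Mi} treats linear bundles with $m=n$. Replacing $U(l)$ by $SO(n+1)$ in \eqref{hj}, we obtain classes $h_j(\xi)$ for $j\ge3$; see Definition \ref{hj even}. They vanish for linear bundles, and $h_j(\alpha)=H_j(\alpha)$.

\begin{theorem}\label{even}
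Let $n$ be even. Then $2\le\TC[X\to S^{m+1}]\le4$, and
\begin{enumerate}
\item $\TC[X\to S^{m+1}]=4$ if and only if $8\Sigma^{2n}H(\beta)\ne0$;
\item $\TC[X\to S^{m+1}]=2$ if and only if
\[
4\Sigma^nH(\beta)=0,\qquad\eta\circ\Sigma^{2n}\beta=0,\qquad2\Sigma^nh_j(\xi)=0\quad\text{for all }j\ge3.
\]
\end{enumerate}
\end{theorem}

To prove these results, we compute the action of $\xi$ on the space of all motion planners of the fiber. The use of Hopf invariants as obstructions goes back to Berstein and Hilton \cite{BH}. It was developed by Iwase \cite{I} for the category of sphere bundles over spheres, and by Gonz\'alez, Grant and Vandembroucq \cite{GGV} for sectional category. We also use the fiberwise viewpoint of Iwase and Sakai \cite{IS}.

Section \ref{ptc} sets up the obstruction, and Section \ref{natural} shows that certain unstable maps are determined by homology. Section \ref{loops} defines and computes $\theta$. Sections \ref{proof odd} and \ref{proof even} prove the results for odd and even $n$, respectively. Section \ref{problems} gives examples and an open problem.

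\section{Parametrized topological complexity}\label{ptc}

For a fibration $X\to B$, the number $\TC[X\to B]$ is the normalized sectional category of the fibration over $X\times_BX$ whose fiber over $(x,y)$ is the space of paths from $x$ to $y$ inside a fiber of $X\to B$. It is at least the topological complexity of the fiber \cite{CFW}. For $S^n$, the latter is $1$ if $n$ is odd and $2$ if $n$ is even.

We work in the $\infty$-category of spaces, so that sections, quotients, actions and natural transformations are homotopy coherent. Put $A=S^{n-1}$ and $F=\Sigma A=S^n$. We write $JA\simeq\Omega F$ for the James construction, and $\tau$ for the map switching two smash factors. Let $T$ be the tangent bundle of $F$ and $V=S(T)$. The cofiber $W$ of the diagonal $F\to F\times F$ is the Thom space of $T$, so $\Sigma W\simeq S^{n+1}\vee S^{2n+1}$. As the diagonal has a retraction, $\Map_*(W,Z)\to\Map(F\times F,Z)$ is injective on homotopy groups based at the constant map.

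Let $E_k\to F\times F$ be the fiberwise join of $k+1$ copies of the path fibration. Its fiber is $R_k=(\Omega F)^{\star(k+1)}$. The first coordinate makes $E_k$ a fibration over $F$, with a section given by constant paths. Its fiber $B_k(x)$ is the $k$-th Ganea space of $(F,x)$, that is, the $k$-th stage of the bar construction on $\Omega(F,x)$. We omit $x$ when $x=*$. Thus $B_1=\Sigma\Omega F$, and its projection to $F$ is the evaluation $e$.

Let $\Gamma_k$ be the space of sections of $E_k\to F\times F$. The monoid $G$ acts on it, and the orbit map of $s\in\Gamma_k$ induces a homomorphism $o_s\colon\pi_m(G)\to\pi_m(\Gamma_k,s)$.

\begin{lemma}\label{orbit}
$\TC[X\to S^{m+1}]\le k$ if and only if $o_s(\xi)=0$ for some $s\in\Gamma_k$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3]{Sc}, the inequality holds if and only if the $(k+1)$-fold fiberwise join has a section over $X\times_{S^{m+1}}X$. By the exponential law, this is a section of the fibration over $S^{m+1}$ with fiber $\Gamma_k$ and clutching class $\xi$. A section through $s$ exists exactly when $o_s(\xi)=0$.
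\end{proof}

\begin{remark}\label{low}
If $n=1$ and $m\ge1$, or if $m=1$ and $n$ is odd, then $\xi$ is unitary, and the complexity is $1$ by \cite[Corollary 17]{FW}. If $m=1$ and $n$ is even, then $\xi$ has finite order and $\pi_1(\Gamma_2)=\pi_{2n+1}(R_2)$ is torsion free, so the complexity is $2$.
\end{remark}

Let $C_k(x)\simeq\Omega^nR_k$ be the space of based sections of $B_k(x)\to(F,x)$. A section of $x\mapsto C_k(x)$ gives a point of $\Gamma_k$. A \emph{desuspension} of $(F,x)$ is a based homotopy $(n-1)$-sphere $A'$ with a based equivalence $\phi\colon\Sigma A'\to(F,x)$. The desuspensions form a space $D(x)$. We have $D\simeq G'/G''$, and the total space of $x\mapsto D(x)$ is $\widehat V=G/G''$.

Given a desuspension, view $F$ as the unreduced suspension of $A'$ with $x$ as one pole. Let $P$ be the space of paths from $x$ to the other pole. The meridians give a map $A'\to P$, and $C_k(x)$ is the space of null-homotopies of $A'\to P\to P^{\star(k+1)}$. Joining with the base meridian in the last factor, we obtain a natural map
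\begin{equation}\label{join}
C_{k-1}(x)\star D(x)\to C_k(x)
\end{equation}
which extends the inclusion of $C_{k-1}(x)$. For $k=1$, where $C_0(x)$ is empty, this is
\[
c\colon D(x)\to C_1(x),\qquad c(A',\phi)=\Sigma\tilde\phi\circ\phi^{-1},
\]
with $\tilde\phi$ the adjoint of $\phi$.

A unit tangent vector at $x$ is a basepoint for $S(T_x)$, and so is a desuspension. This gives a map $V\to\widehat V$ over $F$. Let $C_k^\circ(x)$ be the space of null-homotopies of $S(T_x)\subset S((k+1)T_x)$. Iterating \eqref{join} on tangent vectors gives
\begin{equation}\label{linear}
S(kT_x)\to C_k^\circ(x)\to C_k(x),
\end{equation}
where the first map takes a vector to the cone with that vertex. This is a form of the motion planner of \cite{FW}. By construction, \eqref{linear} is the bottom cell inclusion $S^{kn-1}\to\Omega^nS^{(k+1)n-1}\to\Omega^nR_k$.

We also write $H_j\colon B_1\to\Sigma A^{\wedge j}$ for the adjoint of the James--Hopf map, formed with the left lexicographic order. These maps, with $H_1=e$, give the James splitting of $B_1$. Define
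\[
\HH_j\colon D\to\Omega^nS^{j(n-1)+1},\qquad\HH_j(d)=H_j\circ c(d).
\]

\begin{lemma}\label{James}
For $j\ge2$, the map $\HH_j$ induces the relative James--Hopf invariant on $\pi_i(D)=\pi_i(G',G'')$. The map $\HH_2$ is a $2$-local equivalence, and its restriction to $S(T_*)$ generates $\pi_{2n-1}(S^{2n-1})$.
\end{lemma}

\begin{proof}
A map $f\colon(D^i,S^{i-1})\to(G',G'')$ is sent to $z\mapsto H_j(f(z))\circ f(z)^{-1}$. The first factor is constant on $S^{i-1}$, so we may remove the second by contracting $D^i$. This proves the first assertion, and the second is James's theorem \cite{J}. The last follows from \eqref{linear}, as $H_2$ has degree $\pm1$ on the bottom cell of $R_1$.
\end{proof}

\section{Natural classes}\label{natural}

The spaces $E_k$, $B_k$ and $R_k$ can be formed with $\Sigma Y$ in place of $F$, for any based space $Y$. Fix $k\ge2$, and let $\Phi$ be a functor from based spaces to based spaces. A \emph{natural class of weight $j$} in $\Phi(A)$ is the value at $Y=A$ of a natural map $\Sigma^kY^{\wedge j}\to\Phi(Y)$. The following lemma is in the spirit of F.~Cohen's combinatorial method \cite{Co}.

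\begin{lemma}\label{Yoneda}
\begin{enumerate}
\item Let $\Phi(Y)$ be a natural retract of $\Sigma^k(\Omega\Sigma Y)^{\wedge r}$. Each homogeneous class in $\widetilde H_*(\Phi(A))$ is the Hurewicz image of exactly one natural class.
\item Every natural map $\Sigma^2Y^{\wedge2}\to\Sigma^2(\Omega\Sigma Y)^{\wedge2}$ is the sum of $p+q\tau$ followed by the inclusion, for some $p,q\in\Z$, and of terms which factor through the reduced diagonal in one of the two variables.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\Phi(Y)=\Sigma^k(\Omega\Sigma Y)^{\wedge r}$. The summands of the James splitting are natural classes, and they form a homology basis.

The functor $\Sigma^kY^{\wedge j}$ is a retract of $\Sigma^k(Y^j_+)$, and $Y^j$ is corepresented by the discrete space $S=\{*,x_1,\dots,x_j\}$. By the Yoneda lemma, natural maps $\Sigma^k(Y^j_+)\to\Phi(Y)$ are classified by $\pi_k(\Phi(S))$. By the Hurewicz theorem, this is the $r$-th tensor power of the augmentation ideal of the free group on $x_1,\dots,x_j$. Each of its elements is a combination of monomials in the $x_i-1$ of total length at most $j$, and of terms with $j+1$ such factors multiplied by group elements.

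A term in which some $x_i-1$ occurs twice factors through the reduced diagonal in the $i$-th variable, and so is null for $Y=A$. A monomial which omits a variable vanishes on the summand $\Sigma^kY^{\wedge j}$. Each remaining monomial is a permutation of the factors followed by the inclusion of a James summand. Both assertions follow.
\end{proof}

For such $\Phi$ we identify natural classes with homology classes. A natural map then acts on them as it does on homology.

Write $H_*(\Omega F)=\Z[u]$ and $I=u\Z[u]$. Transport along the two factors of $F\times F$ gives two actions $u_1,u_2$ of $u$ on $H_*(R_k)$. Put
\[
M_k=\widetilde H_*(R_k)/(\operatorname{Im}u_1+\operatorname{Im}u_2).
\]
There is a natural splitting over $F$
\[
B_k\simeq F\vee Q_k,\qquad Q_k=\Sigma^k(\Omega F)^{\wedge(k-1)}\wedge(\Omega F/A).
\]
Indeed, for $k=1$ it comes from the retraction $e$. Given it for $k$, we have $R_k\simeq(\Omega F)_+\wedge Q_k$. Hence $B_{k+1}=B_k\cup CR_k$ is the cofiber of a map $\Omega F\wedge Q_k\to F$, and the retraction $B_{k+1}\to F$ provides a null-homotopy of this map. It follows that
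\begin{equation}\label{Mk}
M_k=\widetilde H_*(Q_k)/\ad,
\end{equation}
where $\ad$ is the conjugation action of $u$, induced by $u_1+u_2$.

\begin{lemma}\label{rho}
Let $\ell$ be a homomorphism to $\Z$ from the part of $M_k$ of degree $N\ge(k+1)n-1$. There is a map $\rho_\ell\colon E_k/F\to S^N$ which has degree $\ell(z)$ on each natural class $z$ of $R_k$ of degree $N$, and is null on those of other degrees.
\end{lemma}

\begin{proof}
Define $B_k\to Q_k\to S^N$ by prescribing $\ell$ on natural classes. The space $E_k/F$ is the pushout of the projection and the conjugation $A_+\wedge B_k\to B_k$. Their composites to $S^N$ agree on $A_+\wedge F$ for dimensional reasons, and on $A_+\wedge Q_k$ by Lemma \ref{Yoneda} and \eqref{Mk}. So the map extends.
\end{proof}

We write $\rho\colon E_k/F\to S^{(k+1)n-1}$ for such a map of degree one on the bottom cell of $R_k$. The space $\Gamma_k$ is nonempty and connected for dimensional reasons. Changing a section on the top cell of $F\times F$ defines a homomorphism $\tp\colon\pi_{m+2n}(R_k)\to\pi_m(\Gamma_k)$.

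\begin{lemma}\label{top}
\begin{enumerate}
\item If a natural class $z$ of $R_k$ is zero in $M_k$, then $\tp(z\circ\Sigma^n\gamma)=0$ for every $\gamma$.
\item If $\tp(y)=0$, then $\rho_\ell\circ y=0$ for every $\ell$.
\item The image of $\tp$ maps to zero in $\pi_m(\Gamma_{k+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict based sections to $F\vee F$. This gives a fibration with base $(\Omega^nR_k)^2$ and fiber $\Omega^{2n}R_k$. On each factor, its connecting map is the action $A_+\wedge R_k\to R_k$ along the other coordinate, minus the projection. It therefore sends $z'\circ\Sigma\gamma$ to $\pm(u_iz')\circ\Sigma^n\gamma$, which proves (1). Assertion (2) holds because the top cell of $\Sigma(F\times F)$ splits off, and (3) holds because $R_k\to R_{k+1}$ is null.
\end{proof}

\section{The Hopf invariant of free loops}\label{loops}

In this section $n$ is odd. Let $LF$ be the free loop space. Since $E_1$ is the double mapping cylinder of $F\leftarrow LF\to F$, we have $E_1/F\simeq\Sigma(LF/F)$. The fibration $LF\to\Sigma A$ is clutched by conjugation. After the shear $(a,w)\mapsto(a,wa)$, this exhibits $LF$ as the pushout of
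\begin{equation}\label{LF}
JA\xleftarrow{\ wa\ }A\times JA\xrightarrow{\ aw\ }JA.
\end{equation}

\begin{lemma}\label{extension}
The map $H_2\colon B_1\to S^{2n-1}$ extends to a map $\overline H\colon E_1/F\to S^{2n-1}$.
\end{lemma}

\begin{proof}
Every map $F\to\Omega S^{2n-1}$ is null. So by \eqref{LF} it suffices to show $H(aw)\simeq H(wa)$ as maps $A\times JA\to\Omega S^{2n-1}$. As $\Sigma(A\times JA)$ is a retract of $\bigvee_r\Sigma(A^r)$, it is enough to show that the class of $H$ in $[A^r,\Omega S^{2n-1}]$ is invariant under permutations.

This class is $\prod_{i<j}e_{ij}$, where $e_{ij}$ is represented by $a_i\wedge a_j$. As $A$ is even-dimensional, $e_{ij}=e_{ji}$. Two factors with a common index commute, because the reduced diagonal of $A$ is null. The commutator of two factors with disjoint indices depends only on the set of four indices. It has order at most two and commutes with all factors, since $2[1,1]=0$ and $[[1,1],1]=0$ on $S^{2n-1}$.

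A set of four indices splits into two pairs in three ways. In each splitting, the pair containing the least index comes first in the product. If a permutation makes another index the least, then the order is reversed in exactly two of the three splittings. The two resulting commutators cancel.
\end{proof}

Let $\mathcal D$ be the space of sections of $\widehat V\to F$. The map $c$ induces a $G$-equivariant map $\mathcal D\to\Gamma_1$. Let $v\in\mathcal D$ be the vector field $x\mapsto ix$, which is fixed by $U(l)$. Let $\bar v$ be its transform under complex conjugation of the last coordinate, so that $\bar v(*)=v(*)$. Let $s,\bar s\in\Gamma_1$ be their images.

Subtracting the composite $E_1/F\to W\xrightarrow{\overline Hs}S^{2n-1}$ from $\overline H$ does not change its restriction to $B_1$. We may therefore assume that $\overline Hs$ is null. By Lemma \ref{James}, applied fiberwise over $F$, composition with $\overline H$ induces an isomorphism
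\begin{equation}\label{iso}
\pi_m(\mathcal D,v)_{(2)}\cong\pi_m(\Map_*(W,S^{2n-1}))_{(2)}.
\end{equation}

\begin{definition}\label{theta}
Let $\Theta(\xi)$ be the image under \eqref{iso} of the orbit $\xi\cdot v$. Consider the $2$-localization of the exact sequence
\[
0\to\pi_{m+2n}(S^{2n-1})\to\pi_m(\Map_*(W,S^{2n-1}))\to\pi_{m+n}(S^{2n-1})\to0.
\]
By \eqref{hj} and Lemma \ref{James}, $\Theta(\xi)$ maps to $h_2(\xi)$. If $h_2(\xi)=0$, we define $\theta(\xi)$ to be the element which maps to $\Theta(\xi)$.
\end{definition}

In that case $\xi\cdot v$ comes $2$-locally from an element of $\pi_{m+n}(D)$, whose image under $\HH_2$ is $\theta(\xi)$. So $\theta(\xi)$ does not depend on $\overline H$. Here is a direct description. The desuspension $v$ is adjoint to a map $\sigma\colon V\to LF$, with $W=\Sigma(V/F)$ and $s=\Sigma\sigma$. If $H^L\colon LF/F\to\Omega S^{2n-1}$ is the adjoint of $\overline H$, then $\Theta(\xi)$ is adjoint to
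\begin{equation}\label{Theta}
S^m\times V\to\Omega S^{2n-1},\qquad(z,y)\mapsto H^L(\xi(z)\circ\sigma(y)).
\end{equation}
The action of $\xi^{-1}$ on the domain of $s$ contributes nothing here, because $\overline Hs$ is null.

\begin{proposition}\label{two}
If $o_s(\xi)=0$, then $h_j(\xi)=0$ for all $j\ge2$. If $h_2(\xi)=0$, then $o_s(\xi)$ vanishes $2$-locally if and only if $\theta(\xi)=0$.
\end{proposition}

\begin{proof}
Restricting sections to $*\times F$ and composing with $H_j$ takes $o_s(\xi)$ to $h_j(\xi)$. By \eqref{iso}, the composite $\mathcal D\to\Gamma_1\to\Map(F\times F,S^{2n-1})$ is $2$-locally injective on $\pi_m$. Hence $o_s(\xi)$, $\xi\cdot v$ and $\Theta(\xi)$ vanish $2$-locally at the same time.
\end{proof}

\begin{lemma}\label{components}
The space $\Gamma_1$ has exactly two components, those of $s$ and $\bar s$. Moreover, $h_2(\bar\xi)=0$ if and only if $h_2(\xi)=\eta\circ\Sigma^n\beta$.
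\end{lemma}

\begin{proof}
The space $R_1$ is $(2n-2)$-connected with $\pi_{2n}(R_1)=\Z/2$, so there are at most two components. The vector fields $v,\bar v$ differ by some $\delta\in\pi_n(S^{n-1})$. The associated paths from $1$ to $-1$ in $G$ differ by the loop given by $\pm\Sigma\delta\in\pi_1(G')$. This loop is a full rotation of a plane, so $\Sigma\delta=\eta$. By Lemma \ref{James}, $\overline H\bar s$ differs from $\overline Hs$ by $\eta$ on the top cell. This proves the first assertion.

Let $d\in\pi_m(D)$ be the value of $\xi\cdot v$ at $*$. Since $g\cdot v(*)=(g\cdot v)(g(*))$, the image of $\xi$ in $\pi_m(\widehat V)$ is $d+v\circ\beta$. Likewise it is $\bar d+\bar v\circ\beta$. Applying $\overline Hc\colon\widehat V\to\Map(F,S^{2n-1})$ gives
$h_2(\xi)=\HH_2(\bar d)+\eta\circ\Sigma^n\beta$.
Finally, $\HH_2(\bar d)=-h_2(\bar\xi)$ by the naturality of $H_2$ for a reflection of $A$.
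\end{proof}

We now compute $\theta$.

\begin{proposition}\label{sectioned}
If $\alpha\in\pi_{m+n}(S^n)$ and $H(\alpha)=0$, then $\theta(\alpha)=\Sigma^{n-1}\alpha\circ\eta$.
\end{proposition}

\begin{proof}
Passing to an odd multiple, we may assume that $\alpha=\Sigma\alpha'$ is represented by $g\colon S^m\to G''$. Filter \eqref{LF} by the number of letters different from $*$, as in \cite{CC}. This gives a $G''$-invariant filtration $L^r$ of $LF$, in which $L^r/L^{r-1}$ is the reduced mapping torus of the cyclic permutation of $A^{\wedge r}$. In particular $U=L^2/L^1\simeq S^{2n-2}\vee S^{2n-1}$ is the mapping torus of $\tau$.

For dimensional reasons, $\sigma$ compresses into $L^2$, the composite $V\to L^2\to U$ is the pinch map followed by some $i\colon S^{2n-1}\to U$, and $H^L|_{L^2}$ factors through a retraction $r\colon U\to S^{2n-2}$. Since $s$ is a section, $\sigma$ is split injective on $H_{2n-1}$. So $i$ has degree $\pm1$ on the top cell. By \eqref{Theta}, $\theta(\alpha)$ is the suspension of the class of the family $r\circ U(g_z)\circ i$.

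Choose a path $\tau_t$ from $1$ to $\tau$ in $SO(2n-2)$. It identifies $U$ with $S^1_+\wedge S^{2n-2}$, and $U(g_z)$ with the family of self-maps of $S^{2n-2}$
\[
f(z,t)=\tau_t^{-1}(g_z\wedge g_z)\tau_t,\qquad(z,t)\in S^m\wedge S^1_+\simeq S^m\vee S^{m+1}.
\]
Let $f_0$ and $f_1$ be the two components of $f$. The maps $i$ and $r$ differ from the standard inclusion and projection by signs and multiples of $\eta$. The latter contribute nothing, because $f_0=2\Sigma^{n-1}\alpha'$ is twice a suspension. Thus $\theta(\alpha)=\pm\Sigma f_1$.

We may assume that $g$ is supported in a small disc about $0\in\R^m\subset S^m$. Put $\zeta_t=e^{i\pi t}\in\R^2\subset\R^m$, and deform $f$ to $\tau_t^{-1}(g_{z-\zeta_t}\wedge g_{z+\zeta_t})\tau_t$. This family is supported in a tube about the closed braid $\{(\pm\zeta_t,t)\}\subset\R^m\times S^1$. On the tube, it is the conjugate of $g\wedge1$ by a loop in $SO(2n-2)$. Deform this loop into $1\times SO(n-1)$, which commutes with $g\wedge1$. Then $f$ becomes the composite of $g\wedge1$ with the collapse $S^m\wedge S^1_+\to S^m$ of the constantly framed braid. The braid is a transposition, so the collapse is stably $\eta$ on $S^{m+1}$. Hence $f_1=\Sigma^{n-1}\alpha'\circ\eta$.
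\end{proof}

\begin{proposition}\label{stable}
If $h_2(\xi)=0$, then $\Sigma^\infty\theta(\xi)=\eta\mathcal J(\xi)$.
\end{proposition}

\begin{proof}
Let $\mathbb F$ be the fiber of $\Sigma^\infty F_+\to\Sigma^\infty S^0$. A path from $x$ to $y$ contracts either factor of $(y-x)\wedge(y-x)\in\Omega^\infty(\mathbb F\wedge\mathbb F)$, and a contraction of the first factor is canonically homotopic to one of the second. So a point of $\Gamma_1$ gives a null-homotopy of $(x,y)\mapsto(y-x)\wedge(y-x)$. Restricting along $\mathbb F\wedge\mathbb F\to\Sigma^\infty(F\times F)_+$, we obtain an equivariant map from $\Gamma_1$ to the space $\mathcal N$ of null-homotopies of $1+\tau$ on $\mathbb F\wedge\mathbb F$. Here $\pi_i(\mathcal N)=\pi_{i+1}^S$.

Changing a section on a $2n$-disc by a class of $R_1$ changes its image in $\mathcal N$ by the composite of that class with $e\wedge e\colon\Sigma R_1=B_1\wedge B_1\to F\wedge F$. This map is $\pm\Sigma(H_2|_{R_1})$ by Lemma \ref{Yoneda}. Consequently $s$ and $\bar s$ go to the two components of $\mathcal N$, and $o_s(\xi)$ goes $2$-locally to $\pm\Sigma^\infty\theta(\xi)$.

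Now $G$ acts on $\mathcal N$ through the automorphisms of $\mathbb F$, and this action does not change when $\mathbb F$ is replaced by $\Sigma^2\mathbb F$. To compute the orbit in either component, we may thus replace $\xi$ by a suspension class $\alpha=\bar\alpha$ on a large odd sphere with the same stable class. Proposition \ref{sectioned} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{odd} and \ref{explicit}}\label{proof odd}

We keep the notation of Section \ref{loops}. The orbit of $\alpha\in\pi_m(G')$ in $C_1$ is the Berstein--Hilton invariant $\Sigma\tilde\alpha-c(v(*))\circ\alpha$, which vanishes exactly when $\alpha$ is a co-H-map. In that case $H_j(\alpha)=0$ for all $j\ge2$. The converse holds by \cite[II, Theorem 2.8]{B}, which expresses the difference of $i_1\alpha+i_2\alpha$ and $(i_1+i_2)\alpha$ as a sum of composites $c_j\circ H_j(\alpha)$ with $j\ge2$.

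\begin{proposition}\label{odd primes}
If $h_j(\xi)=0$ for all $j\ge2$, then the order of $o_s(\xi)$ is a power of $2$.
\end{proposition}

\begin{proof}
We first show that $4o_s(\lambda)=0$ for $\lambda\in\pi_m(SO(n+1))$. Let $\mathcal P$ be the space of paths from $1$ to $-1$ in $SO(n+1)$, with the conjugation action. A point of $\mathcal P$ gives a path from each $x$ to $-x$, and coning to this path gives a point of $C_1(x)$. This defines an equivariant map $\mathcal P\to\Gamma_1$ taking $e^{i\pi t}$ to $s$. The pointwise fourth power $\mathcal P\to\Omega SO(n+1)$ is equivariant and is multiplication by $4$ on homotopy groups. It takes $e^{i\pi t}$ into the component of the constant loop, which is a fixed point. The claim follows.

The map $\pi_m(SO(n+1))\to\pi_m(F)$ is onto after inverting $2$. So $2^a\xi=4\lambda+\alpha$ for some $a$, $\lambda$ and $\alpha\in\pi_m(G')$. By Proposition \ref{two}, $h_j(4\lambda)=0$. Hence $\alpha$ is a co-H-map, and it remains to show that $o_s(\alpha)$ vanishes after inverting $2$.

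Put $F'=F[1/2]$. The commutator $F\wedge F\to\Omega\Sigma F$ gives a natural map $F\times\Omega\Sigma(F\wedge F)\to\Omega\Sigma F$, which is a $\Z[1/2]$-homology equivalence. We thus get a $G'$-equivariant map $r\colon\Omega\Sigma F\to F'$ extending the localization of $F$; compare the fiberwise Hopf structures of \cite{CoCr}. The map $\mu(x,y)=r(x^{-1}y)$ is equivariantly null on the diagonal, and $\mu(x,-)\colon(F,x)\to(F',*)$ is a localization for every $x$.

It follows that $\mu^*(\Sigma\Omega F')$ is the fiberwise localization of $E_1\to F\times F$. Its space of sections $\Gamma'$ is connected, with $\pi_m(\Gamma')=\pi_m(\Gamma_1,s)[1/2]$. Localization and pullback along $\mu$ give a $G'$-equivariant map $C_1\to\Gamma'$. The orbit of $\alpha$ is trivial in $C_1$, and therefore also in $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By \eqref{join}, the section $v$ gives a null-homotopy of $\mathcal D\to\Gamma_1\to\Gamma_2$. So the complexity is at most $2$, as in \cite[Proposition 2.7]{Mi}. By Lemmas \ref{orbit} and \ref{components}, it is $1$ if and only if $o_s(\xi)=0$ or $o_{\bar s}(\xi)=0$. The second condition is equivalent to $o_s(\bar\xi)=0$. Now apply Propositions \ref{two} and \ref{odd primes}.
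\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We have $h_j(\alpha)=H_j(\alpha)$. If one of $\alpha,\bar\alpha$ is a co-H-map, then $\alpha=\bar\alpha$. So (1) follows from Theorem \ref{odd} and Proposition \ref{sectioned}. If $m\le2n-4$, then $h_j=0$ for $j\ge3$, and $\pi_{m+2n}(S^{2n-1})$ is stable. So (2) follows from Theorem \ref{odd}, Lemma \ref{components} and Proposition \ref{stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{existence}]
By Theorem \ref{explicit} (1), both $o_s(\alpha)$ and $o_{\bar s}(\alpha)$ are nonzero. If $X$ and $X(\alpha)$ had complexity $1$, then $o_s$ would vanish on one of $\xi,\xi+\alpha$, and $o_{\bar s}$ on the other. Proposition \ref{two} and Lemma \ref{components} would give $H(\alpha)=\eta\circ\Sigma^n\beta$.
\end{proof}

\section{Proof of Theorem \ref{even}}\label{proof even}

In this section $n$ is even.

\subsection{Splitting the obstruction}

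Let $d_0\in D$ be the standard desuspension. The value of $c(d_0)$ at $x$ lies in the join of two copies of the space of paths from $*$ to $x$. Transporting $d_0$ along paths maps this join to $D(x)\star D(x)$. Then $c$ and \eqref{join} map it to $C_2(x)$, and we obtain $s\in\Gamma_2$. This construction uses only the given suspension structure, transport and joins. It therefore gives a section $s_Y$ over $\Sigma Y\times\Sigma Y$ for any based space $Y$, naturally for all based maps. In particular $G''$ fixes $s=s_A$, and the orbit map factors through a map $\widehat V\to\Gamma_2$.

We have $\pi_m(V,S^{n-1})\cong\pi_m(\widehat V,D)\cong\pi_m(F)$. So the image of $\xi$ in $\pi_m(\widehat V)$ has a representative which maps one hemisphere to $V$, the other to $D$, and the equator to $S^{n-1}$ by the class $\partial\beta$. Put $K=S^{n-1}\cup_{\partial\beta}e^m$. The hemispheres give maps
\[
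\kappa_V\colon K\to V,\qquad\kappa_D\colon K\to D.
\]
Applying Lemma \ref{James} to $\HH_2\kappa_D$, we get $\Sigma^n\partial\beta=0$. Hence the pinch map induces an injection $\pi_m(Z)\to[K,Z]$ whenever $\pi_n(Z)$ comes from an $n$-fold loop space. This applies to $Z=\Omega^nS^N$ and to $Z=\Gamma_2$.

\begin{definition}\label{hj even}
For $j\ge3$, the map $\HH_j\kappa_D$ is null on $S^{n-1}$. We define $h_j(\xi)\in\pi_{m+n}(S^{j(n-1)+1})$ to be the unique class which pulls back to it.
\end{definition}

By Lemma \ref{V map} below, $S^{n-1}\to\Gamma_2$ is null. So $\kappa_V$ and $\kappa_D$ determine classes $o_V,o_D\in\pi_m(\Gamma_2)$ in the same way, and
\begin{equation}\label{halves}
o_s(\xi)=o_D-o_V.
\end{equation}

\subsection{The class $o_V$}

The projection to $F$ and the pinch map identify $V/S^{n-1}$ with $S^n\vee S^{2n-1}$.

\begin{lemma}\label{V map}
The map $V\to\Gamma_2$ factors, by \eqref{linear}, through the space of sections of $S(2T)$. For a suitable trivialization of $2T$, the resulting map is
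\[
V\to S^n\vee S^{2n-1}\xrightarrow{(a,b)}\Map(F,S^{2n-1}),
\]
where $a$ is adjoint to $\eta$, and $b$ is $\pm2$ times the inclusion of the constant maps.
\end{lemma}

\begin{proof}
Let $*=e_1$ and $d_0=e_2$, and use parallel transport to define $s$. Then $s$ comes from the $O(n-1)$-equivariant section
\[
\nu(x)=\cos(t/2)\,v_0(x)+i\sin(t/2)\,v_1(x)
\]
of $S(T\otimes\C)=S(2T)$. Here $t$ is the distance from $e_1$ to $x$. The vector $v_0(x)$ is the translate of $e_2$ along the shortest geodesic. The vector $v_1(x)$ is its translate along the base meridian to $-e_1$ and then to $x$.

The bundle $S(T\otimes\C)$ is the restriction to $F$ of the Stiefel bundle
\[
S^{2n-1}\to V_2(\C^{n+1})\to S^{2n+1}=F\star iF.
\]
We claim that $\nu$ extends equivariantly over the cone $F\star\{ie_1\}$. The fixed set of this cone is a $2$-disc. Over it, the fixed sets of the fibers are circles, trivialized by the determinant. On the boundary of the disc, $\det(x,\nu(x))=e^{it/2}$ has degree zero, so $\nu$ extends over the disc. What remains is one equivariant cell $D^3\times O(n-1)/O(n-2)$. The $O(n-2)$-fixed sets of the fibers are $3$-spheres, so $\nu$ extends over this cell too. The value at $ie_1$ is a multiple of $e_2$.

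Translate by $O(n+1)$. The section associated with $(x_1,x_2)\in V$ then extends over the cone with vertex $ix_1$, and its value there is a fixed multiple of $x_2$. Trivialize the Stiefel bundle over $F$ and over $iF$, with clutching function $\varphi\colon F\wedge iF=S^{2n}\to U(n)$. As $n$ is even, $\varphi$ projects to $\eta\in\pi_{2n}(S^{2n-1})$. Our map is adjoint to
\[
((x_1,x_2),x)\mapsto\varphi(x\wedge ix_1)\,f(x_1,x_2),
\]
where $f$ is homotopic to $S(T)\subset S(2T)\cong F\times S^{2n-1}\to S^{2n-1}$. The preimage of a point under $f$ is the zero set of a vector field, so $f$ has degree $\pm2$. Since $\dim(V\times F)=3n-1$, the map $V\times F\to S^{2n}\times S^{2n-1}$ compresses into the wedge. The lemma follows.
\end{proof}

The map $K/S^{n-1}\to S^n\vee S^{2n-1}$ induced by $\kappa_V$ has first component $\pm\beta$. Let $z$ be its second component.

\begin{lemma}\label{z}
$\Sigma z=\pm2\Sigma H(\beta)$.
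\end{lemma}

\begin{proof}
The clutching map $A\times S^{n-1}\to S^{n-1}$ of $V$ has bidegree $(\pm2,1)$, and its Hopf construction is $\pm[1_{S^n},1_{S^n}]$. Lifting loops gives a map $\Sigma JA\to V/S^{n-1}\to\Sigma A\wedge S^{n-1}$, whose composite with $\Sigma\tilde\beta$ is $\pm z$. On $\Sigma(A^j)$, it is the sum over $i$ of the suspensions of $a_i\wedge(a_{i-1}\cdots a_1\cdot*)$. After one more suspension, only the term $i=j$ contributes on the summand $\Sigma^2A^{\wedge j}$. This term is null for $j=1$ and has degree $\pm2$ for $j=2$. For $j\ge3$ it factors through a suspension of the Hopf construction, and so is null.
\end{proof}

\begin{proposition}\label{oV}
The class $o_V$ vanishes if and only if its composite with $\rho$ does. This happens if and only if $4\Sigma^nH(\beta)=0$ and $\eta\circ\Sigma^{2n}\beta=0$.
\end{proposition}

\begin{proof}
The class $o_V$ comes from the space of sections of $x\mapsto C_2^\circ(x)$. Composition with $\rho$ is an equivalence from this space to $\Map_*(W,S^{3n-1})$, as it is one fiberwise over $F$. This proves the first assertion.

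Since $a$ has order two and $b$ is divisible by two, $[a,b]=0$. So $(a,b)$ extends over the product, and
\begin{equation}\label{ab}
o_V\text{ is the image of }a\circ\beta+b\circ z.
\end{equation}
We compute this image in $\pi_m(\Map_*(W,S^{3n-1}))=\pi_{m+n}(S^{3n-1})\oplus\pi_{m+2n}(S^{3n-1})$. By \eqref{linear}, $a\circ\beta$ goes to $(0,\eta\circ\Sigma^{2n}\beta)$.

The constant maps give a map $r\colon S^{2n-1}\wedge W\to S^{3n-1}$ of degree $\pm1$ on the bottom cell. As $r$ is in the stable range, $b\circ z$ goes to $r\circ(z\wedge1_W)$ followed by a self-map of $S^{3n-1}$ of degree $\pm2$. This self-map factors through $S^{3n-1}\to\Omega S^{3n}$, by the connecting map of the unit tangent bundle of $S^{3n}$. Thus only the suspension of $r\circ(z\wedge1_W)$ matters. By the splitting of $\Sigma W$, that suspension is $(\pm\Sigma^{n+1}z,\gamma\circ\Sigma^{2n+1}z)$ for some $\gamma\in\pi_n^S$. By Lemma \ref{z}, the image of $o_V$ is therefore
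\[
\bigl(\pm4\Sigma^nH(\beta),\ \eta\circ\Sigma^{2n}\beta\pm\gamma\circ4\Sigma^{2n}H(\beta)\bigr).\qedhere
\]
\end{proof}

\subsection{The class $o_D$}

Since $u$ has odd degree, $\ad(u^i)=2u^{i+1}$ for odd $i$ and $\ad(u^i)=0$ for even $i$. Let $\overline\Delta$ be the reduced diagonal. Then $\overline\Delta(u)=\overline\Delta(u^2)=0$. For $j\ge3$, let $N_j$ be the greatest common divisor of the coefficients of $\overline\Delta(u^j)$. If $j$ is odd, then $N_j=1$, as $u\otimes u^{j-1}$ has coefficient $1$.

We will use the following consequence of the Hilton--Milnor theorem. After one suspension, a map from a finite suspension to a wedge of simply-connected spheres is the sum of its components.

\begin{lemma}\label{torsion}
$N_j\Sigma h_j(\xi)=0$ for $j\ge3$.
\end{lemma}

\begin{proof}
Consider the family of maps $\Sigma^2\overline\Delta\circ\Sigma c(d)\colon\Sigma F\to B_1\wedge B_1$ for $d\in D$. By the naturality of $\overline\Delta$, it factors through $c(d)\wedge c(d)$. So it is unchanged by composition with $(c(d)\wedge c(d))\circ(e\wedge e)$. But $(e\wedge e)\circ\Sigma^2\overline\Delta$ is null by Lemma \ref{Yoneda}, because $\overline\Delta(u^2)=0$. Hence the family is null. On $K$ this says $\sum_j\overline\Delta(u^j)\circ\Sigma h_j(\xi)=0$. Now project to the wedge summands.
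\end{proof}

We identify $B_2/B_1$ with $B_1\wedge B_1$, and its reduced homology with $I\otimes I$. As $B_1\to B_2$ factors through $F$, the group $\widetilde H_*(Q_2)$ is the kernel of the bar differential, which is the multiplication $I\otimes I\to I^2$.

\begin{lemma}\label{algebra}
The map $M_2\to(I\otimes I)/\ad$ is injective in weights at least $4$, and split injective in odd weights at least $5$.
\end{lemma}

\begin{proof}
Apply the snake lemma to $\ad$ on $0\to\widetilde H_*(Q_2)\to I\otimes I\to I^2\to0$. In weights at least $3$, the kernel of $\ad$ on $I^2$ is spanned by the $u^{2i}$ with $i\ge2$. These lift to the elements $u^2\otimes u^{2i-2}$ of the kernel of $\ad$. Finally, $I^2/\ad$ is free in odd weights.
\end{proof}

For even $j\ge4$, let $\epsilon_j$ be a natural class of $R_2$ representing $u^j\otimes u-u\otimes u^j\in M_2$. The next computation is related to the shuffle formula of \cite{GGV}.

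\begin{proposition}\label{oD}
$o_D=\pm\tp\bigl(\sum_j\epsilon_j\circ2\Sigma^nh_j(\xi)\bigr)$, where $j\ge4$ runs over the even integers.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the top cell.} Put $B=\Sigma JY$, so that $B=B_1$ for $Y=A$. The maps
\[
\psi=E_2(e)\circ s_{JY},\qquad\psi_0=s_Y\circ(e\times e)
\]
are natural lifts $B\times B\to E_2$ of $e\times e$. By naturality, $D\to\Gamma_2$ is the map $d\mapsto\psi\circ(c(d)\times c(d))$, while $\psi_0\circ(c(d)\times c(d))=s$.

On each summand of $B\vee B$, the two lifts differ by a natural map $\bigvee_j\Sigma Y^{\wedge j}\to R_2$. It is naturally null by the Yoneda lemma, since $R_2$ is simply-connected for every $Y$. So we may assume $\psi=\psi_0$ on $B\vee B$.

Let $\widehat B\simeq(\Omega\Sigma Y)_+\wedge B$ be the homotopy fiber of $e$, with the part over the basepoint of $B$ collapsed. The difference of the two lifts is a natural $(\Omega\Sigma Y)^2$-equivariant map $\Psi\colon\widehat B\wedge\widehat B\to R_2$. A based section $c$ of $e$ lifts canonically to $\hat c\colon F\to\widehat B$. Then $D\to\Gamma_2$ factors through $\Omega^{2n}R_2$ as
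\[
d\mapsto\Psi\circ(\hat c(d)\wedge\hat c(d)).
\]

\emph{Step 2: expansion on $K$.} For $Y=A$, the space $\widehat B$ is a wedge of spheres indexed by the classes $\lambda=u^i[u^j]$ with $i\ge0$ and $j\ge1$, where $[u^j]\in H_*(B)$ is the suspension of $u^j$. Let $c_\lambda$ be the components of the family $\hat c\kappa_D$. The component for $[u]$ is the identity, and the component for $[u^j]$ is $\HH_j\kappa_D$. The family $\hat c\wedge\hat c$ is the composite of the suspensions $\hat c\wedge1$ and $1\wedge\hat c$. So our map is
\[
\sum_{\lambda,\mu}\Psi(\lambda\otimes\mu)\circ(c_\lambda\wedge c_\mu),
\]
and its coefficients are natural classes of $R_2$. These vanish in weight $2$. By equivariance, $\Psi(\lambda\otimes\mu)$ is zero in $M_2$ if $\lambda$ or $\mu$ has $i>0$. As $\tau$ has degree one on $F\wedge F$, the terms for $([u^j],[u])$ and $([u],[u^j])$ add up to
\[
\omega_j\circ\Sigma^n(\HH_j\kappa_D),\qquad\omega_j=\Psi\bigl((1+\tau)([u^j]\otimes[u])\bigr).
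\]

The only term of weight $3$ is the one with coefficient $\omega_2\in H_{3n-1}(R_2)=\Z$. The restriction of our map to $S^{n-1}\subset K$ is therefore $\pm\omega_2\in\pi_{n-1}(\Gamma_2)=\Z$. By Lemma \ref{V map}, $\omega_2=0$.

If $\lambda,\mu\ne[u]$, then $c_\lambda\wedge c_\mu$ factors through the reduced diagonal of $K$. This in turn factors as $K\to S^m\to S^{n-1}\wedge S^{n-1}\subset K\wedge K$ \cite[Theorem 5.14]{BS}. Such a term thus vanishes unless both spheres have dimension $2n-1$, and then it is a $2n$-fold suspension.

All remaining terms now come from $S^m$ and are $n$-fold suspensions. By Lemma \ref{top} (1), we need only compute in $M_2$ the classes $\omega_j$ for $j\ge3$ and $\omega'=\Psi([u^2]\otimes[u^2])$. By Lemma \ref{torsion}, we need $\omega_j$ only for even $j$, and only modulo $N_j$.

\emph{Step 3: the coefficients.} The space $E_2/E_1$ is the based homotopy orbit space of $B_2/B_1$ under conjugation. By the Wang sequence, $(I\otimes I)/\ad$ embeds in its homology. The images of $\omega_j$ and $\omega'$ there are obtained by applying $\psi_*$ to the corresponding classes of $B\times B$, since $\psi_{0*}$ kills those classes.

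For every $Y$, the space $E_2/E_1$ is simply-connected, and $B_2/B_1\to E_2/E_1$ is onto on $\pi_2$. By the Yoneda lemma, the map $\Sigma Y\times\Sigma Y\to E_2/E_1$ given by $s_Y$ factors through a natural map $\Sigma^2Y^{\wedge2}\to B_2/B_1$. Let $p,q$ be the integers of Lemma \ref{Yoneda} (2) for this map. For $Y=A$, the exact sequence
\[
H_{2n}(E_2)=\Z\xrightarrow{p+q}H_{2n}(E_2/E_1)=\Z\to H_{2n-1}(E_1)=\Z/2\to0
\]
gives $p+q=\pm2$.

Now apply the same natural map with $Y=JA$. We find that $\psi_*$ is $p+q\tau$ on products of primitive classes. The same holds modulo $N_j$ for classes which are primitive modulo $N_j$. Thus $\omega'$ maps to $\pm(p-q)u^2\otimes u^2$. This is zero, because $p-q$ is even and $2u^2\otimes u^2=\ad(u\otimes u^2)$. For even $j$, the class $\omega_j$ maps modulo $N_j$ to
\[
(p+q)(1+\tau)([u^j]\otimes[u])=\pm2(u^j\otimes u-u\otimes u^j).
\]
By Lemma \ref{algebra}, $\omega'=0$ and $\omega_j\equiv\pm2\epsilon_j\pmod{N_j}$ in $M_2$.
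\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By Proposition \ref{oD} and Lemma \ref{rho}, composition with $\rho$ kills $o_D$. By \eqref{halves} and Proposition \ref{oV}, it follows that $o_s(\xi)=0$ if and only if $o_V=o_D=0$.

For even $j\ge4$, let $\ell$ be the sum of the coefficients of $u^j\otimes u$ and $u^{j-1}\otimes u^2$. In weight $j+1$, the image of $\ad$ is spanned by the elements $2(u^{a+1}\otimes u^b-u^a\otimes u^{b+1})$ with $a,b$ odd. So $\ell$ is defined on $M_2$, and $\ell(\epsilon_j)=1$. By Lemma \ref{top} (2) and Proposition \ref{oD}, $o_D=0$ if and only if $2\Sigma^nh_j(\xi)=0$ for all even $j\ge4$. For odd $j$, this equation always holds by Lemma \ref{torsion}. Together with Lemma \ref{orbit} and Proposition \ref{oV}, this proves (2).

We next pass to $\Gamma_3$. The classes $o_D$ and $a\circ\beta$ map to zero by Lemma \ref{top} (3). The group $\pi_{2n-1}(\Gamma_3)=\Z$ is generated by $\tp(\iota)$, where $\iota$ is the bottom cell of $R_3$. By \eqref{ab} and Lemma \ref{z}, the image of $o_s(\xi)$ in $\pi_m(\Gamma_3)$ is
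\[
\tp\bigl(\iota\circ N\Sigma^{2n}H(\beta)\bigr)
\]
for an integer $N$ depending only on $n$. By Lemma \ref{top}, this class vanishes if and only if $N\Sigma^{2n}H(\beta)=0$, and it maps to zero in $\pi_m(\Gamma_4)$. In particular the complexity is at most $4$.

To find $N$, take a sphere bundle over $S^{2n}$ with $H(\beta)\ne0$. It exists because $\pi_{2n-2}(SO(n))$ is finite. For suitable generators $x\in H^n(X)$ and $y\in H^{2n}(S^{2n})$, we have $x^2=H(\beta)y$. In this case our class is the primary obstruction for the fourfold join. By \cite{Sc}, this is the fourth power of the primary obstruction for the path fibration, namely
\[
(x_1-x_2)^4=-8H(\beta)\,yx_1x_2\in H^{4n}(X\times_{S^{2n}}X).
\]
Hence $N=\pm8$, which proves (1).
\end{proof}

\section{Examples and an open problem}\label{problems}

\begin{example}
For every odd $n\ge3$, the fibration $S^n\to X\to S^3$ classified by $\alpha=\eta^2$ has complexity $2$, by Theorem \ref{explicit} (1) and $\eta^3\ne0$. Here $H_j(\alpha)=0$ for all $j\ge2$.
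\end{example}

\begin{example}
Let $m=n\ge5$ be odd with $n\ne7$, so that $\chi(X)$ is even. By \eqref{hj}, the EHP boundary map takes $h_2(\xi)$ to $\pm\chi(X)\bar w$, where $\bar w\in\pi_{2n-2}(S^{n-1})$ is a desuspension of $[1_{S^n},1_{S^n}]$. By \cite[Lemma 6.2]{Mi} and its proof, this boundary map is injective, and $\bar w$ has order $2$ for $n\equiv1\pmod4$ and order $4$ for $n\equiv3\pmod4$. By Theorem \ref{explicit} (2), the complexity is $1$ exactly when $\eta\mathcal J(\xi)=0$ and either $n\equiv1\pmod4$ or $4$ divides $\chi(X)$. This contains \cite[Theorem 1.4 (2)]{Mi}. It also gives the value $1$ for the unit tangent bundles in \cite[Problem 8.2]{Mi}.
\end{example}

\begin{example}
All three values in Theorem \ref{even} occur. Trivial fibrations have complexity $2$, and $\C P^3\to S^4$ has complexity $4$. For $n\equiv2\pmod4$ we have $[\eta^2,1_{S^n}]=0$ \cite{Hi}, so there are fibrations $S^n\to X\to S^{n+3}$ with $\chi(X)=\eta^2$. All of them have complexity $3$.
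\end{example}

For odd $n$, formula \eqref{Theta} represents $\theta(\xi)$ in all dimensions, and Proposition \ref{stable} gives its stable class. We have not found a closed formula for the unstable class when $X$ has no section and $m\ge2n-3$.

\begin{problem}
In this remaining case, express $\theta(\xi)$ in terms of the Hopf construction on $\xi$ and the Hopf invariants of $\chi(X)$.
\end{problem}

\end{document}
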